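\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\spn}{\mathfrak{sp}(n)}
\newcommand{\bt}{\mathbf{t}}
\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The Pfaff lattice on full symplectic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kodama and Pierce identified the even flows of the Pfaff lattice on symplectic lower Hessenberg matrices with the indefinite Toda lattice. We remove the Hessenberg condition. On the whole symplectic algebra the even flows form the full Toda lattice over the split quaternions, and for $n\ge4$ their $\tau$-functions are generically not those of a scalar Toda lattice of size $n$. For distinct real or imaginary eigenvalues, we give necessary and sufficient conditions for a solution to have no blow up, to be bounded, and to converge to a $2\times2$ block diagonal matrix. The closure of a bounded orbit is a flag matroid polytope, which need not be representable over any field. We also find exactly where two properties of the Hessenberg case fail. Fixed points that are not block diagonal exist if and only if the spectrum satisfies an explicit resonance condition. Complex eigenvalues force every solution to blow up if and only if there is no real or imaginary pair.
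\end{abstract}

\tableofcontents

\section{Introduction}

The QR-algorithm for a symmetric matrix is interpolated by a flow of the Toda lattice hierarchy \cite{Sy}. Replacing the orthogonal factor by a symplectic one gives the SR-algorithm \cite{BG}, whose interpolating flows \cite{WE88} belong to the Pfaff lattice hierarchy. This hierarchy also governs skew-orthogonal polynomials and the orthogonal and symplectic ensembles of random matrices \cite{AHM,AM}. Its finite version on lower Hessenberg matrices was studied in \cite{KP07}.

Throughout, a $2n\times2n$ matrix is regarded as an $n\times n$ array of $2\times2$ blocks, and $\diag_2$ denotes a block diagonal matrix. Put
\[
J=\diag_2(J_2,\dots,J_2),\qquad J_2=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
and let $\spn$ be the algebra of real matrices with $LJ+JL^T=0$. Then $\mathfrak{gl}(2n,\R)=\mathfrak k\oplus\spn$, where $\mathfrak k$ consists of the block lower triangular matrices with scalar diagonal blocks. The Pfaff lattice hierarchy is
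\begin{equation}\label{pfaff}
\frac{\partial L}{\partial t_j}=[\pi_{\mathfrak{sp}}(L^j),L],\qquad j=1,2,\dots.
\end{equation}

\begin{Remark}
As in \cite{KP}, we call the Lax matrices $L\in\spn$ symplectic. Numerical analysts call them Hamiltonian. The corresponding group is written $Sp(n,\R)$, and a \emph{class} means a conjugacy class in $\spn$ under this group.
\end{Remark}

Kodama and Pierce \cite{KP} solved (\ref{pfaff}) for the symplectic lower Hessenberg matrices
\begin{equation}\label{hess}
L=C\otimes\begin{pmatrix}0&1\\0&0\end{pmatrix}+Q\otimes\begin{pmatrix}0&0\\1&0\end{pmatrix},
\end{equation}
where $C=\diag(\pm1,\dots,\pm1)$ and $Q$ is symmetric tridiagonal. They proved that the even flows are the indefinite Toda flows \cite{KY} of $CQ$, and they matched the $\tau$-functions and eigenfunctions of the two systems. They deduced that the flows tend to block diagonal matrices when the eigenvalues are real or imaginary, and blow up when there are complex eigenvalues. The discrete counterpart is in \cite{BFW}. The survey \cite{KS} also treats the case (\ref{hess}), and the recent papers \cite{CD,Ma} extend the Pfaff lattice in other directions.

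The matrices (\ref{hess}) depend on $2n-1$ parameters, whereas $\spn$ has dimension $2n^2+n$. In this paper we treat the whole algebra. The equivalence with a Toda lattice persists if the scalars are replaced by split quaternions, and this replacement cannot be avoided when $n\geq4$. Our main results describe the dynamics.

Suppose that $L(0)$ has distinct eigenvalues $\pm z_1,\dots,\pm z_n$, and put $\lambda_i=z_i^2$. Choose $\Psi_0$ with $\Psi_0J\Psi_0^T=J$ whose $i$-th block column spans the $\lambda_i$-eigenspace of $L(0)^2$. For $I\subset[n]=\{1,\dots,n\}$, let $A[k,I]$ be the submatrix of $A$ in the first $k$ block rows and the block columns $I$. Define
\begin{equation}\label{pd}
p_I=\det\Psi_0[|I|,I],\qquad d(k,I)=\rank\Psi_0[k,I].
\end{equation}
When all $\lambda_i$ are real we prove the following.
\begin{itemize}
\item[(a)] The even hierarchy has no blow up if and only if all $p_I\ge0$. It is also bounded if and only if, in addition, all $d(k,I)$ are even. The orbit closure is then homeomorphic to a flag matroid polytope.
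\item[(b)] If $z_1^{2j}>\dots>z_n^{2j}$, the $t_{2j}$-flow either converges or grows exponentially. It converges to a block diagonal matrix if and only if all $d(k,[l])$ are even.
\item[(c)] That flow has other fixed points in the class of $L(0)$ if and only if the numbers $z_i^{2j}$ are resonant in the sense of Definition \ref{res}. This first happens for $n=5$.
\end{itemize}
For a general spectrum we prove:
\begin{itemize}
\item[(d)] A class contains a solution of the even hierarchy without blow up if and only if at least one $\lambda_i$ is real. In that case it contains a bounded one.
\end{itemize}

The closest earlier results on full matrices concern scalar Toda lattices. Kodama and Ye \cite{KY,KY2} solved these by orthogonalization and showed that a generic solution either sorts the eigenvalues or blows up. Solutions without blow up were obtained from total positivity in \cite{GS,KW}, and moment polytopes were studied in \cite{BFR,KW}. For the Toda flow over the ordinary quaternions, where the isospectral manifold is compact, see \cite{MT}. We borrow the orthogonalization method and the moment map from these works, and the use of triangular decompositions with pivoting from the convergence theory of the QR-algorithm \cite{Wi}. To our knowledge, (a)--(d) are new.

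The sections are arranged as follows. Section \ref{sSR} recalls the SR-factorization. Section \ref{sH} gives the split quaternion Toda lattice (Theorem \ref{equiv}). In Section \ref{sT} we compute the $\tau$-functions and skew-orthogonal functions (Theorems \ref{tau} and \ref{eig}) and show when the scalar reduction fails (Theorem \ref{scalar}). Section \ref{sA} proves (c), (b), (a) and (d), in that order (Theorems \ref{fixed}, \ref{single}, \ref{bounded} and \ref{complex}). The Appendix deduces a convergence criterion for the SR-algorithm.

\section{Background on SR-factorization}\label{sSR}

For row vectors put $\omega(u,v)=uJv^T$, and write $A^{(m)}$ for the upper left $m\times m$ submatrix of $A$. Let $W_k$ be the span of the first $2k$ rows of an invertible matrix $A$, and set
\[
\tau_{2k}(A)=\pf\,(AJA^T)^{(2k)},\qquad \tau_0=1.
\]
Thus $\tau_{2k}(A)\ne0$ if and only if $\omega$ is nondegenerate on $W_k$. With coordinates $e^1,\dots,e^{2n}$ we have
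\begin{equation}\label{omega}
\frac{\omega^k}{k!}=\sum_{|I|=k}\ \bigwedge_{i\in I}e^{2i-1}\wedge e^{2i}.
\end{equation}
Evaluating this form on the first $2k$ rows of $A$ gives
\begin{equation}\label{minor}
\tau_{2k}(A)=\sum_{|I|=k}\det A[k,I].
\end{equation}

Let $G$ be the group of block lower triangular matrices whose diagonal blocks are $r_k\diag(1,\epsilon_k)$, with $r_k>0$ and $\epsilon_k=\pm1$. Its Lie algebra is $\mathfrak k$. We use the following normalization of the factorization in \cite{BG}.

\begin{Lemma}\label{SR}
If all $\tau_{2k}(A)\ne0$, then $A=RS$ for unique $R\in G$ and $S\in Sp(n,\R)$. The factors are analytic in $A$, and $\det R^{(2k)}=\tau_{2k}(A)$.
\end{Lemma}
\begin{proof}
Subtract from rows $2k-1$ and $2k$ their $\omega$-orthogonal projections on $W_{k-1}$. The resulting rows satisfy $\omega(\hat a_{2k-1},\hat a_{2k})=\tau_{2k}/\tau_{2k-2}$. Write this number as $\epsilon_kr_k^2$. Then $\hat a_{2k-1}/r_k$ and $\epsilon_k\hat a_{2k}/r_k$ are the rows of a matrix $S\in Sp(n,\R)$, and $R=AS^{-1}$ is as claimed. A block triangular element of $Sp(n,\R)$ is block diagonal with blocks of determinant one. So $G\cap Sp(n,\R)$ is trivial, which gives uniqueness.
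\end{proof}

We call $S$ the \emph{symplectic factor} of $A$. Left multiplication of $A$ by $G$ does not change it. For $|I|=k$ we have $\det S[k,I]=\det A[k,I]/\tau_{2k}(A)$, and for all $I$ the ranks of $S[k,I]$ and $A[k,I]$ agree.

\section{Pfaff lattice hierarchy}\label{sH}

\subsection{Odd flows and split quaternions}

The split quaternions are the real $2\times2$ matrices, with conjugation $\bar q=J_2q^TJ_2^{-1}$ and norm $q\bar q=(\det q)I_2$. The matrix $A^*=JA^TJ^{-1}$ has blocks $(A^*)_{kl}=\overline{A_{lk}}$. In this notation $\spn$ is defined by $L^*=-L$, and $Sp(n,\R)$ by $SS^*=I_{2n}$.

Odd powers of $L\in\spn$ lie in $\spn$, so the odd flows are trivial, as observed in \cite{KP}. Even powers are Hermitian, that is, $X^*=X$. Write $X=X_-+X_0+X_+$ for the decomposition into block lower, diagonal and upper parts. If $X$ is Hermitian, then $X_0$ has scalar blocks and $X_+^*=X_-$. Hence
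\begin{equation}\label{proj}
\pi_{\mathfrak{sp}}(X)=X_+-X_-,\qquad \pi_{\mathfrak k}(X)=X_0+2X_-.
\end{equation}

\subsection{Even flows of full symplectic matrices}

The full Toda hierarchy over the split quaternions is
\begin{equation}\label{toda}
\frac{\partial T}{\partial t_{2j}}=[B_j,T],\qquad B_j=(T^j)_+-(T^j)_-,\qquad T^*=T.
\end{equation}
The following elementary statement is our starting point.

\begin{Theorem}\label{equiv}
If $L\in\spn$ solves the $t_{2j}$-flow of (\ref{pfaff}), then $T=L^2$ solves (\ref{toda}). Conversely, every solution of the $t_{2j}$-flow of (\ref{toda}) is the square of a solution of (\ref{pfaff}) in $\spn$ with the same interval of existence.
\end{Theorem}
\begin{proof}
The first assertion follows from (\ref{proj}). For the converse we use the theorem of \cite{FMMX} that every real matrix with $T^*=T$ has a square root in $\spn$. Choose such a root $L_0$ of $T(0)$. The linear equation $\dot S=B_jS$, $S(0)=I_{2n}$, has a solution in $Sp(n,\R)$ as long as $T$ exists. Put $L=SL_0S^{-1}$. Both $L^2$ and $T$ solve the linear equation $\dot Z=[B_j,Z]$ with the same initial value. Hence $L^2=T$, and $\dot L=[B_j,L]$ is (\ref{pfaff}).
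\end{proof}

Restricting the blocks of $T$ to $\R I_2$, or to $\R I_2+\R J_2$, gives the full real symmetric or complex Hermitian Toda lattice. Diagonal blocks give
\begin{equation}\label{Y}
T=Y\otimes\diag(1,0)+Y^T\otimes\diag(0,1),
\end{equation}
where $Y$ is any real $n\times n$ matrix evolving by the scalar Toda equation of \cite{KY2}. For (\ref{hess}) we have $Y=CQ$, and we recover the equivalence proved in \cite{KP}.

To solve the flows, put $T_0=L_0^2$, $\bt=(t_2,\dots,t_{2n})$ and
\[
\xi(\lambda,\bt)=\sum_{j=1}^nt_{2j}\lambda^j,\qquad g(\bt)=e^{\xi(T_0,\bt)},\qquad \tau_{2k}(\bt)=\tau_{2k}(g(\bt)).
\]
Where no $\tau_{2k}$ vanishes, factor $g=RS$ and set
\begin{equation}\label{sol}
L(\bt)=SL_0S^{-1}=R^{-1}L_0R.
\end{equation}
Differentiating $g=RS$ in $t_{2j}$ gives $T^j=R^{-1}\dot R+\dot SS^{-1}$, with $R^{-1}\dot R\in\mathfrak k$. Thus $\dot S=B_jS$, and (\ref{sol}) solves (\ref{pfaff}). Taking the trace of the upper left corner gives
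\begin{equation}\label{logtau}
\frac{\partial}{\partial t_{2j}}\ln|\tau_{2k}|=\tr\,(T^j)^{(2k)}.
\end{equation}
So $L$ cannot stay bounded along a segment on which some $\tau_{2k}$ tends to zero. The blow ups are therefore exactly the zeros of the $\tau$-functions, and (\ref{sol}) continues the solution past them. A solution without blow up on $\R^n$ is called \emph{complete}.

\section{Pfaff lattice vs scalar Toda lattices}\label{sT}

From now on $L_0$ has $2n$ distinct eigenvalues, so the $\lambda_i$ are distinct and nonzero. The eigenspaces of the Hermitian matrix $T_0$ are mutually skew-orthogonal planes. Choosing a symplectic basis in each gives
\[
L_0\Psi_0=\Psi_0\Lambda,\qquad \Psi_0J\Psi_0^T=J,\qquad \Lambda=\diag_2(\Lambda_1,\dots,\Lambda_n),
\]
with $\tr\Lambda_i=0$ and $\Lambda_i^2=\lambda_iI_2$. If all $\lambda_i$ are real, we take $\Psi_0$ and $\Lambda$ real. Another choice multiplies each block column of $\Psi_0$ by a matrix of determinant one, so the numbers (\ref{pd}) depend only on $L_0$. We write
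\[
\xi_i=\xi(\lambda_i,\bt),\qquad E_I=\exp\Big(2\sum_{i\in I}\xi_i\Big).
\]
By interpolation, $(\xi_1,\dots,\xi_n)$ takes every value that is compatible with complex conjugation of the $\lambda_i$. In particular the $E_I$ are linearly independent.

\subsection{The $\tau$-functions}

\begin{Theorem}\label{tau}
The $\tau$-functions are
\begin{equation}\label{tauf}
\tau_{2k}(\bt)=\pf\,\big(e^{2\xi(T_0,\bt)}J\big)^{(2k)}=\sum_{|I|=k}p_IE_I.
\end{equation}
In particular $\sum_{|I|=k}p_I=1$.
\end{Theorem}
\begin{proof}
Since $g^*=g$, we have $gJg^T=g^2J$. Also $\tau_{2k}(g)=\tau_{2k}(g\Psi_0)$, and $g\Psi_0$ is $\Psi_0$ with its $i$-th block column multiplied by $e^{\xi_i}$. Now apply (\ref{minor}).
\end{proof}

The Pfaffian in (\ref{tauf}) is the Moore determinant of a Hermitian quaternion matrix \cite{Dy}. In the case (\ref{Y}) it becomes the scalar Toda $\tau$-function
\begin{equation}\label{tauY}
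\tau_k^Y=\det\,\big(e^{2\xi(Y,\bt)}\big)^{(k)},
\end{equation}
which is the identity of $\tau$-functions in \cite{KP}. If $Y$ is tridiagonal with nonzero off-diagonal entries, the minors of its eigenmatrix and of the inverse that enter $p_I$ are nonzero multiples of Vandermonde determinants. Then all $p_I\neq0$, and so $d(k,I)=2\min(k,|I|)$. This is why odd ranks play no role in \cite{KP}.

\subsection{Skew-orthogonal functions}

The eigenmatrix $\Psi(\bt)=S(\bt)\Psi_0$ satisfies $L\Psi=\Psi\Lambda$, $\dot\Psi=B_j\Psi$ and $\Psi J\Psi^T=J$. Its rows are the skew-orthogonal functions of the lattice. For $|I|=k-1$ and $i\notin I$, let $C_{I,i}$ be the $2\times2$ matrix whose $(a,b)$ entry is the determinant of $\Psi_0[k-1,I]$ bordered by row $2k-2+a$ and column $2i-2+b$ of $\Psi_0$.

\begin{Theorem}\label{eig}
The blocks of the eigenmatrix are
\begin{equation}\label{psi}
\Psi_{ki}(\bt)=\frac{\diag(\sgn\tau_{2k-2},\,\sgn\tau_{2k})}{\sqrt{|\tau_{2k-2}\tau_{2k}|}}\sum_{|I|=k-1,\ i\notin I}C_{I,i}\,E_I\,e^{\xi_i},
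\end{equation}
and the solution is $L=\Psi\Lambda\Psi^*$.
\end{Theorem}
\begin{proof}
We have $\Psi=R^{-1}g\Psi_0$. So $\Psi$ is obtained from the rows $a_1,\dots,a_{2n}$ of $g\Psi_0$ by the procedure in Lemma \ref{SR}. For $r\in\{2k-1,2k\}$ and $c=2i-2+b$, evaluate the form $\omega^{k-1}\wedge e^c/(k-1)!$ on $(a_1,\dots,a_{2k-2},a_r)$. By (\ref{omega}), the value is the corresponding entry of the sum in (\ref{psi}).

The value is unchanged when $a_r$ is replaced by $\hat a_r$. Since $\hat a_r$ is $\omega$-orthogonal to $a_1,\dots,a_{2k-2}$, it also equals $\tau_{2k-2}\,e^c(\hat a_r)$. The normalization in Lemma \ref{SR} now gives (\ref{psi}).
\end{proof}

\subsection{Failure of the scalar reduction}

Say that a solution is of \emph{scalar type} if there is a complex $n\times n$ matrix $Y$ with $\tau_{2k}=\tau_k^Y$ for all $k$. Up to a scaling of time, (\ref{tauY}) includes the $\tau$-functions of the indefinite, full symmetric, Hermitian and full Kostant--Toda lattices.

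\begin{Theorem}\label{scalar}
For $n\le3$, every solution with all $p_I\ne0$ is of scalar type. For $n\ge4$, every class has an open dense subset on which no solution is of scalar type.
\end{Theorem}
\begin{proof}
Write $p_i=p_{\{i\}}$, $p_{ij}=p_{\{i,j\}}$ and $p_{ii}=0$.

Let $n=3$, and put $c_i=p_i\,p_{[3]\setminus i}$. A root $s$ of $(c_1s+c_2)(1+s)=c_3s$ is neither $0$ nor $-1$. The vector $u=(1,s,-1-s)$ satisfies $\sum u_i=\sum c_i/u_i=0$. Hence the rows $(1,1,1)$ and $(u_i/p_i)_i$ are dual to the columns $(p_i)_i$ and $(c_i/u_i)_i$. Choose $\Phi$ having these as its first and last rows, with $\Phi^{-1}$ having these as its first and last columns. Then $Y=\Phi\diag(\lambda_i)\Phi^{-1}$ has the required $\tau$-functions, because $\tau_2^Y=\det(e^{2\xi(Y)})\,(e^{-2\xi(Y)})_{33}$. For $n\le2$ only the first row and column need to be prescribed.

Let $n\ge4$, and consider the $5\times5$ determinant
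\[
\Delta=\det\begin{pmatrix}0&p_j\\p_i&p_{ij}\end{pmatrix}_{1\le i,j\le4}.
\]
Suppose that the solution is of scalar type and all $p_i\ne0$. The identity $\tau_2=\tau_1^Y$ forces $Y$ to have the eigenvalues $\lambda_1,\dots,\lambda_n$. Let $m_i$ be the upper left $2\times2$ corner of its $i$-th spectral projector, and let $m_0=\diag(0,1)$. All these matrices have determinant zero. For the bilinear form $\langle m,m'\rangle=\det(m+m')-\det m-\det m'$, comparison of $\tau_1^Y,\tau_2^Y$ with (\ref{tauf}) gives $p_i=\langle m_0,m_i\rangle$ and $p_{ij}=\langle m_i,m_j\rangle$. Thus $\Delta$ is the Gram determinant of five vectors in a four-dimensional space, and $\Delta=0$.

Now define $\Delta(A)$ for any matrix $A$ by using its minors in place of the $p_I$. Let the first two block rows of $A$ be $(I_2,\dots,I_2)$ and $(q_1,\dots,q_n)$. The minors are $1$ and $\det(q_i-q_j)$, so $\Delta(A)$ is the Cayley--Menger determinant of $q_1,\dots,q_4$ for the quadratic form $\det$. For the points $0$, $I_2$, $J_2$, $\diag(1,-1)$ it equals $-8$. Perturb $A$ so that Lemma \ref{SR} applies. Passing to the symplectic factor multiplies $\Delta$ by a nonzero number.

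So $\Delta$ does not vanish identically on $Sp(n,\mathbb C)$, and neither does any $p_i$. The connected group $Sp(n,\R)$ is Zariski dense in $Sp(n,\mathbb C)$. Hence $\Delta\prod p_i\neq0$ at $S\Psi_0$ for an open dense set of $S\in Sp(n,\R)$.
\end{proof}

\section{Asymptotics of the even flows}\label{sA}

Until Section \ref{sC}, all $\lambda_i$ are real. A \emph{flow with rates} $x_1,\dots,x_n$ is the restriction of the hierarchy to the line $\xi_i=tx_i$. Its equation is
\[
\dot L=[B,L],\qquad B=X_+-X_-,\qquad X=f(L^2),
\]
where $f$ is a real polynomial with $f(\lambda_i)=x_i$. The $t_{2j}$-flow has rates $z_i^{2j}$. We always take the rates distinct.

\subsection{Fixed points}

Every block diagonal $L$ is a fixed point, since it has $B=0$. The existence of other fixed points depends on the arithmetic of the rates.

\begin{Definition}\label{res}
The rates are \emph{resonant} if, for some $m\ge2$, there are $2m+1$ distinct indices $i_1,\dots,i_m,j_0,\dots,j_m$ and real numbers $y_0,\dots,y_{m+1}$ with $y_{m+1}=y_0$ such that all $z_{j_s}$ are real and
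\[
x_{i_s}=y_s\quad(1\le s\le m),\qquad x_{j_s}=\tfrac12(y_s+y_{s+1})\quad(0\le s\le m).
\]
\end{Definition}

Resonance requires $n\ge5$, and it requires three rates in arithmetic progression. The $t_2$-flow with $z_i^2=1,2,3,4,5$ is resonant: take $(y_0,y_1,y_2)=(7,1,3)$.

\begin{Theorem}\label{fixed}
A class contains a fixed point of the flow that is not block diagonal if and only if the rates are resonant.
\end{Theorem}
\begin{proof}
\emph{Necessity.} Let $L=\Psi\Lambda\Psi^{-1}$ be such a fixed point. If $B=0$, then $X$ is block diagonal with distinct scalar blocks, and $L$ is block diagonal because it commutes with $X$. So $B\ne0$.

Since $B\in\spn$ commutes with $L$, it acts on the eigenvectors for $\pm z_i$ by opposite scalars $\pm\mu_i$. The matrix $K=X-B$ then has the eigenvalues $x_i\pm\mu_i$. On the other hand $K\in\mathfrak k$. If its diagonal blocks are $\eta_kI_2$, its eigenvalues are the real numbers $\eta_1,\eta_1,\dots,\eta_n,\eta_n$. Thus each $\mu_i$ is real. If $z_i$ is imaginary, the two eigenvectors are complex conjugate, so $\bar\mu_i=-\mu_i$ and $\mu_i=0$.

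Form a graph with vertices in $\R$ in which edge $i$ joins $x_i-\mu_i$ to $x_i+\mu_i$. Different edges have different midpoints, so there are no multiple edges. As $B\ne0$, some edge is not a loop.

Write $K\Psi=\Psi\kappa$, where $\kappa$ is block diagonal, and let $\kappa_I$ be the part of $\kappa$ with indices in $I$. Since $K$ is block lower triangular,
\[
K^{(2k)}\,\Psi[k,I]=\Psi[k,I]\,\kappa_I.
\]
By Theorem \ref{tau}, for each $k$ there is a $k$-element set $I(k)$ for which $\Psi[k,I(k)]$ is invertible. So $K^{(2k)}$ is similar to $\kappa_{I(k)}$. The endpoints of the edges in $I(k)$, counted with multiplicity, are therefore $\eta_1,\eta_1,\dots,\eta_k,\eta_k$.

Take the least $k$ for which $I(k)$ contains an edge that is not a loop. It exists because $I(n)=[n]$. The set $I(k-1)$ consists of loops, so each of $\eta_1,\dots,\eta_{k-1}$ carries a loop. The non-loop edges of $I(k)$ form a simple graph with all degrees even. They therefore contain a cycle of length $m+1\ge3$. Its vertices lie among $\eta_1,\dots,\eta_k$, so at most one of them carries no loop. Label the cycle $y_0,\dots,y_m$ so that $y_1,\dots,y_m$ carry loops. These loops and the edges of the cycle are the indices $i_s$ and $j_s$ of Definition \ref{res}.

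\emph{Sufficiency.} Let $V_i$ be the $i$-th coordinate plane in the space of row vectors, on which matrices act from the right. As $z_{j_s}$ is real, we may take $\Lambda_{j_s}$ diagonal. Denote the standard bases of $V_{i_s}$ and $V_{j_s}$ by $u_s,v_s$ and $e_s^+,e_s^-$.

Define a diagonal matrix $\kappa$ by $e_s^+\kappa=y_se_s^+$, $e_s^-\kappa=y_{s+1}e_s^-$, and $\kappa=x_i$ on every other $V_i$. Then $f(\Lambda^2)-\kappa$ lies in $\spn$ and commutes with $\Lambda$. It is nonzero because $y_1\ne y_2$.

Let the block rows of $A$ be bases of the following planes, in this order:
\[
\langle u_s+e_s^+,\ v_s+e_{s-1}^-\rangle\ \ (s=1,\dots,m),\qquad \langle e_0^+,e_m^-\rangle,\qquad V_{i_1},\dots,V_{i_m},
\]
followed by the $V_i$ whose indices are not involved in the resonance. On each of these planes $\kappa$ is a scalar. So $A\kappa=DA$, where $D$ is block diagonal with scalar blocks.

We check that every $W_k$ is nondegenerate. For $k\le m$, it is spanned by two isotropic families with the triangular pairing
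\[
\omega(u_s+e_s^+,\ v_r+e_{r-1}^-)=\delta_{sr}+\delta_{s,r-1}.
\]
For $k=m+1+l$ with $0\le l\le m$, put $\theta_s=1$ if $l<s\le m$ and $\theta_s=0$ otherwise. Then $W_k$ is the orthogonal sum of $V_{i_1},\dots,V_{i_l}$ and the span of the two isotropic families
\[
e_s^++\theta_su_s\quad(0\le s\le m),\qquad e_r^-+\theta_{r+1}v_{r+1}\quad(0\le r\le m).
\]
Their pairing $\delta_{sr}+\theta_s\delta_{s,r+1}$ is again triangular with unit diagonal. The remaining planes are nondegenerate orthogonal summands.

Hence $A=R\Psi$ by Lemma \ref{SR}. For $L=\Psi\Lambda\Psi^{-1}$ we have
\[
f(L^2)=R^{-1}DR+\Psi\,(f(\Lambda^2)-\kappa)\,\Psi^{-1}.
\]
The first term lies in $\mathfrak k$ and the second in $\spn$, so the second is $B$. It commutes with $L$ and is nonzero. Thus $L$ is a fixed point and is not block diagonal.
\end{proof}

\subsection{A single flow}

\begin{Theorem}\label{single}
Let the rates be $x_1>\dots>x_n$.
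\begin{itemize}
\item[(i)] The solution has finitely many blow ups. As $t\to\infty$, either $L(t)$ converges to a fixed point, or $\|L(t)\|\sim ce^{\gamma t}$ with $c,\gamma>0$.
\item[(ii)] $L(t)$ converges to a block diagonal matrix if and only if $d(k,[l])$ is even for all $k$ and $l$. The $k$-th block of the limit then has eigenvalues $\pm z_{\sigma(k)}$, where the permutation $\sigma$ is determined by
\[
d(k,[l])=2\,\#\{r\le k:\sigma(r)\le l\}.
\]
\item[(iii)] If the rates are not resonant and some $d(k,[l])$ is odd, then $L(t)$ grows exponentially. If they are resonant, the class contains a bounded solution of this flow for which some $d(k,[l])$ is odd.
\end{itemize}
\end{Theorem}
\begin{proof}
(i) A nonzero real sum of real exponentials has finitely many zeros and is asymptotic to its leading term. This applies to each $\tau_{2k}$, since $\tau_{2k}(0)=1$. By (\ref{psi}), each entry of $L=\Psi\Lambda\Psi^*$ and of $X=\Psi f(\Lambda^2)\Psi^*$ is either identically zero or asymptotic to $ce^{\gamma t}$ for some $c\ne0$ and real $\gamma$. So $L$ converges or grows exponentially. The limit of a convergent solution of an autonomous equation is a fixed point.

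(ii) The Bruhat decomposition writes $\Psi_0$ as the product of a lower triangular matrix, a permutation matrix $\pi$, and an upper triangular matrix. Separating the diagonal blocks of the triangular factors gives
\[
\Psi_0=b\,w\,u,\qquad w=\delta_1\pi\delta_2.
\]
Here $b$ and $u$ are block lower and upper triangular with identity diagonal blocks, and $\delta_1,\delta_2$ are block diagonal. The matrices $w[k,[l]]$ and $\pi[k,[l]]$ have rank $d(k,[l])$, which is the number of ones in the latter. All these ranks are even if and only if each block of $\pi$ contains zero or two ones. This means that $w$ is block monomial, with its nonzero blocks in the positions $(k,\sigma(k))$.

Let $D=\diag_2(e^{tx_1}I_2,\dots,e^{tx_n}I_2)$. Then $\Psi(t)$ is the symplectic factor of
\begin{equation}\label{bru}
\Psi_0D=b\,(wDw^{-1})\,w\,u(t),\qquad u(t)=D^{-1}uD\longrightarrow I_{2n}.
\end{equation}
The matrix $wDw^{-1}=\delta_1\pi D\pi^{-1}\delta_1^{-1}$ is block diagonal.

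Suppose that $w$ is block monomial. Then $wDw^{-1}$ has positive scalar blocks, so $b\,wDw^{-1}\in G$. Thus $\Psi(t)$ is the symplectic factor of $w\,u(t)$. All $\tau_{2k}(w)$ are nonzero, so $\Psi(t)$ converges to the symplectic factor of $w$. That factor is block monomial with the same pattern, and $L(t)$ has the stated limit.

Conversely, suppose that $L(t)$ tends to a block diagonal matrix. Then $B(t)\to0$, and the decay is exponential by the proof of (i). The equation $\dot\Psi=B\Psi$ shows that $\Psi(t)$ tends to some $\Psi_\infty\in Sp(n,\R)$. This is an eigenmatrix of the limit, so it is block monomial. By (\ref{bru}), the first $2k$ rows of $\Psi(t)$ and of $w\,u(t)$ span the same space. In the limit, so do those of $\Psi_\infty$ and $w$. Hence $d(k,[l])=\rank\Psi_\infty[k,[l]]$ is even.

(iii) The class of $L_0$ is closed, since $L_0$ is semisimple. The first assertion therefore follows from (i), (ii) and Theorem \ref{fixed}. For the second, take the fixed point constructed in Theorem \ref{fixed} and apply (ii).
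\end{proof}

If all $p_I\ne0$, then $\sigma$ is the identity and the flow sorts the eigenvalues. This covers an open dense subset of each class, as well as the Hessenberg case.

\begin{Remark}
The diagonal blocks of $X$ converge even when $L$ diverges. If the sums $\sum_{i\in I}x_i$ with $|I|=k$ are distinct, then (\ref{logtau}) and (\ref{tauf}) give
\[
\lim_{t\to\infty}\tfrac12\tr X(t)^{(2k)}=\max\Big\{\sum_{i\in I}x_i:\ |I|=k,\ p_I\ne0\Big\}.
\]
The right side is the value of a weighted linear matroid parity problem \cite{LP}, whose pairs of vectors are the block columns of $\Psi_0[k,[n]]$.
\end{Remark}

\subsection{Complete and bounded solutions}

Let $\mathbf 1_I\in\R^n$ be the indicator vector of $I$, and let $\mathcal P_k$ be the convex hull of the $\mathbf 1_I$ with $|I|=k$ and $p_I\ne0$. The spectral projector $\Pi_I$ of $L^2$ for the eigenvalues $\lambda_i$, $i\in I$, is a fixed polynomial in $L$ on the class. Define the moment map by
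\[
q_I(L)=\pf\,(\Pi_IJ)^{(2|I|)},\qquad \mu(L)=\sum_{0<|I|<n}q_I(L)\,\mathbf 1_I.
\]
For $|I|=k$ we have $(\Pi_IJ)^{(2k)}=\Psi[k,I]\,J^{(2k)}\,\Psi[k,I]^T$. Therefore
\begin{equation}\label{q}
q_I(L(\bt))=\det\Psi(\bt)[k,I]=p_IE_I/\tau_{2k}.
\end{equation}

\begin{Theorem}\label{bounded}
Let $L_0\in\spn$ have distinct real or imaginary eigenvalues.
\begin{itemize}
\item[(i)] The solution $L(\bt)$ is complete if and only if $p_I\ge0$ for all $I$.
\item[(ii)] A complete solution is bounded on $\R^n$ if and only if $d(k,I)$ is even for all $k$ and $I$.
\item[(iii)] In that case the functions $I\mapsto\frac12d(k,I)$ are the rank functions of a flag matroid $(\mathcal M_1,\dots,\mathcal M_{n-1})$. The map $\mu$ is a homeomorphism from the closure of $\{L(\bt)\}$ onto its polytope $\mathcal P_1+\dots+\mathcal P_{n-1}$.
\end{itemize}
\end{Theorem}
\begin{proof}
(i) If all $p_I\ge0$, then (\ref{tauf}) is positive. If $p_I<0$, take $\xi_i=s$ for $i\in I$ and $\xi_i=0$ otherwise. The term $p_IE_I$ dominates as $s\to\infty$, so $\tau_{2|I|}$ changes sign.

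(ii) Suppose that the solution is bounded. Given $I$, choose distinct rates with no three in arithmetic progression, the $|I|$ largest being those indexed by $I$. They are not resonant. After relabelling, Theorem \ref{single}(iii) shows that $d(k,I)$ is even.

Conversely, suppose that all ranks are even, and let $C_{I,i}\ne0$ with $|I|=k-1$. Then one of the bordered determinants of order $2k-1$ is nonzero. Hence
\[
d(k,I\cup i)\ge2k-1,\qquad d(k-1,I)\ge2k-3.
\]
By evenness both ranks are maximal, so $p_I>0$ and $p_{I\cup i}>0$. Since $E_Ie^{\xi_i}=\sqrt{E_IE_{I\cup i}}$, formulas (\ref{psi}) and (\ref{q}) give
\begin{equation}\label{psiq}
\Psi_{ki}=\sum_{I:\ C_{I,i}\ne0}\frac{C_{I,i}}{\sqrt{p_I\,p_{I\cup i}}}\,\sqrt{q_I\,q_{I\cup i}}.
\end{equation}
All $q_I$ lie in $[0,1]$. Thus $\Psi$ and $L=\Psi\Lambda\Psi^*$ are bounded.

(iii) The function $\frac12d(k,I)$ is integer valued, increasing, submodular and at most $|I|$. It is therefore the rank function of a matroid $\mathcal M_k$, whose bases are the $k$-element sets with $p_I>0$. A linear relation among columns survives the deletion of a block row, so $\mathcal M_k$ is a quotient of $\mathcal M_{k+1}$. These matroids form a flag matroid, and its polytope is the stated Minkowski sum \cite{BGW}.

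By (\ref{psiq}), $L$ is a continuous function of $q=(q_I)$ on the closed unit cube, while $q$ is a polynomial in $L$. Hence the closures of $\{L(\bt)\}$ and $\{q(\bt)\}$ are homeomorphic.

We now use the moment map theorem \cite[Section 4.2]{Fu} in the following form. Given finitely many $a_l\in\mathbb Z^n$ and $c_l>0$, consider the probability vectors proportional to $(c_le^{2\langle a_l,\xi\rangle})_l$, $\xi\in\R^n$. Taking the mean of the $a_l$ maps the closure of this set homeomorphically onto the convex hull of the $a_l$.

Apply this with $l$ running over the tuples $(I(1),\dots,I(n-1))$ of bases of the $\mathcal M_k$, with $a_l=\sum_k\mathbf 1_{I(k)}$ and $c_l=\prod_kp_{I(k)}$. The probability vector is $(\prod_kq_{I(k)})_l$. It determines $q$ through its marginals, and its mean is $\mu$.
\end{proof}

Any matrix with the right signs at one level $k$ gives such a solution.

\begin{Proposition}\label{real}
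Let $0<k<n$, and let $A$ be a real $2k\times2n$ matrix whose minors $\det A[k,I]$, $|I|=k$, are nonnegative and not all zero. Every class with distinct real or imaginary eigenvalues contains a complete solution with
\[
\tau_{2k}=\mathrm{const}\cdot\sum_{|I|=k}\det A[k,I]\,E_I.
\]
This solution is bounded if and only if $\rank A[k,I]$ is even for every $I$.
\end{Proposition}
\begin{proof}
Relabel the block columns and multiply on the left by a matrix of positive determinant, so that $A=(I_{2k}\ \ Z)$. Put
\[
A'=\begin{pmatrix}I_{2k}&Z\\0&I_{2n-2k}\end{pmatrix}.
\]
For $l\le k$ and $N=[k]\setminus[l]$, eliminating the unit columns gives
\[
\rank A'[l,I]=\rank A[k,I\cup N]-2|N|.
\]
For $l>k$ and $N=[l]\setminus[k]$, eliminating the unit rows gives
\[
\rank A'[l,I]=\rank A[k,I\setminus N]+2|I\cap N|.
\]
When $|I|=l$, the same eliminations show that $\det A'[l,I]$ is zero or equals $\det A[k,I\cup N]$, respectively $\det A[k,I\setminus N]$. No signs occur, since permutations of block columns are even. As $\det A'[l,[l]]=1$, all $\tau_{2l}(A')$ are positive by (\ref{minor}). Take the symplectic factor of $A'$ as $\Psi_0$, and apply Theorem \ref{bounded}.
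\end{proof}

\begin{Example}
Take a connected simple planar graph with $2k\ge4$ vertices, $n$ edges and a perfect matching. By Kasteleyn's theorem \cite{LP}, it has an orientation in which all perfect matchings have the same sign. Assign to an edge $u\to v$ the block column formed by the $u$-th and $v$-th unit vectors. After interchanging two rows if necessary, $\det A[k,I]$ is $1$ for a perfect matching and $0$ otherwise. So the dimer partition function with edge weights $e^{2\xi_i}$ is, up to a constant, the $\tau$-function of a complete solution. The polytope $\mathcal P_k$ is the perfect matching polytope. Two adjacent edges have rank $3$, so the solution is unbounded.
\end{Example}

\begin{Example}
Bounded solutions can have polytopes that come from no flag over any field. We adapt the matrix representations of the non-Pappus matroid \cite{SA,PZ}, with control of the signs. Put
\[
a=2I_2+\varepsilon\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad b=3I_2+\varepsilon\begin{pmatrix}0&1\\1&0\end{pmatrix}.
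\]
For small $\varepsilon>0$, the matrices $1,a,b,a^2,ab,ba,b^2$ and their pairwise differences have positive determinant. Indeed, at $\varepsilon=0$ they are the scalars $1,2,3,4,6,6,9$, and $\det(ab-ba)=4\varepsilon^4$.

Let $k=3$ and $n=13$. As block columns take the three unit block vectors and
\[
U(\alpha)=\begin{pmatrix}1\\-\alpha\\0\end{pmatrix},\qquad V(\beta)=\begin{pmatrix}0\\1\\-\beta\end{pmatrix},\qquad Z(\gamma)=\begin{pmatrix}1\\0\\-\gamma\end{pmatrix},
\]
with $\alpha,\beta\in\{1,a,b\}$ and $\gamma\in\{a,b,ab,ba\}$. They lie on the three sides of the coordinate triangle, and any two of them have rank $4$.

Three columns on one side have rank $4$. If two lie on a side and the third does not, their determinant is a product of the positive determinants above. The remaining triples are $U(\alpha),V(\beta),Z(\gamma)$. They have determinant $\det(\beta\alpha-\gamma)>0$ unless $\gamma=\beta\alpha$, in which case their rank is $4$. It follows that all minors are nonnegative and all ranks are even. Proposition \ref{real} gives a bounded solution.

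Suppose that $\mathcal M_3$ were represented over a field. In suitable coordinates the columns would have the same shape, with nonzero scalars $u_\alpha,v_\beta,\zeta_\gamma$ in place of $\alpha,\beta,\gamma$. The dependent triples would give
\[
u_av_1=\zeta_a=u_1v_a,\qquad u_bv_1=\zeta_b=u_1v_b,\qquad \zeta_{ba}=u_av_b,\qquad \zeta_{ab}=u_bv_a.
\]
Then $\zeta_{ab}=\zeta_{ba}$, although $Z(ab)$ and $Z(ba)$ are independent. This is a contradiction. A flag matroid is determined by its polytope, so this polytope is not the moment polytope of a torus orbit in a real or complex flag variety. In particular it differs from all the Toda polytopes in \cite{BFR,KW}.
\end{Example}

\subsection{Complex eigenvalues}\label{sC}

We now allow quadruples $\pm z,\pm\bar z$, that is, nonreal $\lambda_i$.

\begin{Theorem}\label{complex}
Let $L_0\in\spn$ have distinct eigenvalues.
\begin{itemize}
\item[(i)] If $p_{\{i\}}\ne0$ for some nonreal $\lambda_i$, then $L(\bt)$ is not complete.
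\item[(ii)] The class of $L_0$ contains a complete solution if and only if some $\lambda_i$ is real. In that case it contains a bounded, quasi-periodic solution.
\end{itemize}
\end{Theorem}
\begin{proof}
(i) Choose $\bt$ with $\xi_i=s+\sqrt{-1}\,\theta$, with the conjugate value at $\bar\lambda_i$, and with the value zero at all other eigenvalues. Then
\[
\tau_2=2e^{2s}\,\mathrm{Re}\big(p_{\{i\}}e^{2\sqrt{-1}\,\theta}\big)+\mathrm{const},
\]
which takes negative values.

(ii) If no $\lambda_i$ is real, then (i) applies to every member of the class, because $\sum_ip_{\{i\}}=1$.

Suppose that $\lambda_1$ is real, and let $L_0$ act on row vectors. The space is an $\omega$-orthogonal sum of invariant planes $V_1,V_2,\dots$, one for each real $\lambda_i$, and of spaces $U_j^+\oplus U_j^-$, $j=1,\dots,m$, one for each quadruple. Here $U_j^\pm$ is the real invariant plane for the eigenvalues $\pm z,\pm\bar z$. Both planes are isotropic, and $\omega$ pairs them perfectly. Let $P_j$ be the graph of any isomorphism $V_1\to U_j^+$. Let the block rows of $A$ be bases of
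\[
P_1,\ U_1^-,\ \dots,\ P_m,\ U_m^-,\ V_1,\ V_2,\ \dots.
\]

For $j\le m$, the space $W_{2j}$ is nondegenerate, because the isotropic subspace $U_1^-+\dots+U_j^-$ pairs perfectly with $P_1+\dots+P_j$. The next plane is nondegenerate and orthogonal to this isotropic subspace. To see that $W_{2j+1}$ is nondegenerate, pair a vector of its radical first with the isotropic subspace, then with the new plane, and then with $P_1+\dots+P_j$. Its three components vanish in turn. The later planes are orthogonal summands. So $A=R_0S_0$ by Lemma \ref{SR}. We show that $L_0'=S_0L_0S_0^{-1}$ is the required initial matrix.

Let $g=e^{\xi(L_0^2,\bt)}$. Define $h$ to be the identity on each $V_i$, $e^{-\xi_1}g$ on each $U_j^+$, and $e^{\xi_1}g^{-1}$ on each $U_j^-$. Since $g^*=g$, we have $h\in Sp(n,\R)$, and $h$ commutes with $L_0$. The matrix $gh^{-1}$ is the scalar $e^{\xi_1}$ on each $P_j$ and a positive scalar on each $V_i$. On $U_j^-$ it equals $e^{-\xi_1}g^2$. In a suitable basis of $U_j^-$, independent of $\bt$, this is a positive scalar times a rotation through an angle linear in $\bt$. We use these bases in $A$.

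Then $Agh^{-1}A^{-1}$ is block diagonal, with blocks that are positive scalars times rotations. Conjugating by $R_0$ gives
\[
S_0\,gh^{-1}S_0^{-1}=R\,\rho,
\]
where $R\in G$ and $\rho(\bt)$ is a block diagonal matrix of rotations with angles linear in $\bt$. Hence $S_0gS_0^{-1}=R\cdot\rho\,S_0hS_0^{-1}$ is an SR-factorization for every $\bt$. By (\ref{sol}), the solution is $L(\bt)=\rho(\bt)L_0'\,\rho(\bt)^{-1}$.
\end{proof}

Part (i) applies to an open dense subset of each class with a complex quadruple, and to the Hessenberg case. We have not classified all bounded solutions in such classes. The dynamics for repeated eigenvalues also lies outside the results of this section.

\appendix
\section*{Appendix: SR-algorithm}
\addcontentsline{toc}{section}{Appendix: SR-algorithm}
\setcounter{section}{1}
\setcounter{Theorem}{0}

The unshifted double step SR-algorithm factors $L_m^2=R_mS_m$ and sets $L_{m+1}=S_mL_mS_m^{-1}$. The general theory of Watkins and Elsner \cite{WE91} gives sufficient conditions for convergence, which involve the condition numbers of the accumulated transformations. For real or imaginary eigenvalues, Theorem \ref{single} gives an exact criterion in terms of the initial matrix.

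\begin{Proposition}
Let $L_0\in\spn$ have real or imaginary eigenvalues with $|z_1|>\dots>|z_n|>0$, and suppose that each factorization exists in the sense of Lemma \ref{SR}. Then $L_m$ converges to a block diagonal matrix if and only if all $d(k,[l])$ are even. If one of these ranks is odd and no three of the $|z_i|$ are in geometric progression, then $L_m$ grows exponentially.
\end{Proposition}
\begin{proof}
The usual induction gives
\[
L_0^{2m}=(R_0\cdots R_{m-1})(S_{m-1}\cdots S_0).
\]
Consider the flow with rates $x_i=\ln|\lambda_i|$. Then $L_0^{2m}=g(m)\,\Sigma^m$, where $\Sigma$ acts as $\sgn\lambda_i$ on the $i$-th eigenspace of $L_0^2$. The matrix $\Sigma$ belongs to $Sp(n,\R)$ and commutes with $L_0$. Uniqueness in Lemma \ref{SR} therefore gives $L_m=L(m)$. Each nonzero entry of $L(t)$ is asymptotic to a single exponential, so the sequence and the flow have the same limiting behavior. The result follows from Theorem \ref{single}.
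\end{proof}

\end{document}
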